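\documentclass{amsart}
\usepackage{amssymb,amsmath}
\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\pr}{pr}
\def\Am{\mathrm{Am}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}

\begin{document}

\title{On topological complexity and simplicial volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a closed orientable $n$-manifold with positive simplicial volume has topological complexity $2n$, provided that no two non-amenable subgroups of its fundamental group commute. Under the same proviso this holds for aspherical manifolds with nonzero Euler characteristic. For positive simplicial volume and an arbitrary fundamental group, we bound the difference from $2n$ in terms of the centralizers of non-amenable subgroups.
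\end{abstract}

\maketitle

\section{Introduction}

A \emph{motion planner} over a set $U\subset X\times X$ assigns to each $(x,y)\in U$, continuously, a path in $X$ from $x$ to $y$. Farber's \emph{topological complexity} $\TC(X)$ is the least $k$ such that $X\times X$ is a union of $k+1$ open sets with motion planners~\cite{F}. A connected $n$-dimensional complex has $\TC(X)\le 2n$. One would like to know which properties of the fundamental group force equality.

Hyperbolicity is such a property. For a non-cyclic torsion free hyperbolic group $\pi$, Farber and Mescher~\cite{FM} determined $\TC(\pi)=\TC(B\pi)$ up to one, and Dranishnikov~\cite{Dr} proved that $\TC(\pi)=2\cd(\pi)$. Li~\cite{Li} extended this to certain toral relatively hyperbolic groups. For any group with finite $B\pi$ there is a lower bound which falls short of $2\cd(\pi)$ by the largest dimension of the centralizer of a nontrivial element~\cite{EFMO}. These results concern torsion free groups, and they depend on the centralizers of elements being small.

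Positivity of Gromov's simplicial volume $\|M\|$ is a much weaker form of negative curvature, which makes sense for every closed orientable manifold. Call an open set \emph{amenable} if the fundamental group of each of its components has amenable image in that of the ambient space. Let $\cat_\Am(Y)$ be the least $k$ such that $Y$ is a union of $k+1$ amenable open sets. By Gromov's vanishing theorem~\cite{Gr}, $\cat_\Am(M)<\dim M$ implies $\|M\|=0$. Capovilla, L\"oh and Moraschini~\cite{CLM} asked for which spaces
$$
(\ast)\qquad \cat_\Am(X\times X)\le \TC(X).
$$
A manifold satisfying $(\ast)$ has maximal topological complexity if its simplicial volume is positive. They verified $(\ast)$ in several cases, including classifying spaces of hyperbolic groups, where it follows from~\cite{Dr}. In a related direction, atoroidal cohomology classes, which include the bounded ones, give zero-divisors of weight two~\cite{GM,Me,Ne}.

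We prove the top-dimensional case of $(\ast)$ for manifolds under one condition on the fundamental group. The group may have torsion, and its elements may have large centralizers.

\begin{thm}\label{A}
Let $M$ be a closed connected orientable smooth manifold of dimension $n\ge2$ such that no two non-amenable subgroups of $\pi_1(M)$ commute. If $\TC(M)<2n$, then $\cat_\Am(M\times M)<2n$. Hence $\TC(M)=2n$ in each of the following cases:
\begin{itemize}
\item[(a)] $\|M\|>0$;
\item[(b)] $M$ is aspherical and has a nonzero $L^2$-Betti number, for instance $\chi(M)\ne0$.
\end{itemize}
\end{thm}

The condition holds for all hyperbolic groups, for groups hyperbolic relative to amenable subgroups, and for groups in which nontrivial elements have amenable centralizers. By the Tits alternative it holds for every linear group that does not contain $F_2\times F_2$.

For an arbitrary group $\pi$ we measure the failure of the condition by
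$$
d(\pi)=\sup\{\gd_\Am Z(K)\mid K\subset\pi \text{ finitely generated and non-amenable}\}.
$$
Here $Z(K)$ is the centralizer, and $\gd_\Am$ is the least dimension of a classifying space for the family of amenable subgroups. Thus $d(\pi)=0$ exactly when no two non-amenable subgroups commute.

\begin{thm}\label{B}
Let $X$ be a connected countable complex with fundamental group $\pi$.
\begin{itemize}
\item[(a)] $\cat_\Am(X\times X)\le\max\{\TC(X)+d(\pi),\ \gd_\Am\pi\}$.
\item[(b)] If $H_a(X;\R)$ contains a class of positive $\ell^1$-seminorm, then
$$\TC(X)\ge 2a-d(\pi).$$
\end{itemize}
\end{thm}

We also treat direct products (Corollary~\ref{prod}), count shortest geodesics (Corollary~\ref{geod}), and bound $\TC(\pi)$ from below by $L^2$-Betti numbers (Theorem~\ref{L2}). We do not prove $(\ast)$ for all spaces.

Our main tool is a compression theorem, Theorem~\ref{main}. Following Farber, Grant, Lupton and Oprea~\cite{FGLO}, a system of motion planners gives an equivariant map to a join of copies of $\pi$. The labels of a simplex of the join determine a subgroup $K\subset\pi$, and the stabilizer of the simplex is isomorphic to $Z(K)$. Suppose $d(\pi)=0$. If $K$ is not amenable, then the stabilizer is amenable, as an amenable cover requires. The remaining simplices can all be pushed into the union of the translates of the diagonal, which cannot carry a product class. Translates of the diagonal are also the starting point of the construction in~\cite{Dr}. The use of classifying spaces to study amenable covers comes from L\"oh and Sauer~\cite{LS}.

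\subsection{Notations and conventions}
All groups $\pi$ are countable, and products of complexes carry the compactly generated topology. A \emph{$G$-complex} is a $G$-CW-complex. A \emph{family} is a nonempty set of subgroups closed under conjugation and passing to subgroups.

A \emph{model} for a family $\F$ is a $G$-complex with isotropy groups in $\F$ on which every member of $\F$ has a contractible fixed set. Every $G$-complex with isotropy groups in $\F$ has a $G$-map to a model. This map is unique up to $G$-homotopy and can be prescribed on a $G$-subcomplex~\cite{Lu2}. For a subgroup $H$, we write $\gd_\F H$ for the least dimension of a model for the family of those subgroups of $H$ that lie in $\F$. The supremum of the empty set is $0$.

The number $\cat_\F(Y)$ is defined like $\cat_\Am(Y)$. If the universal cover of a complex $Y$ maps equivariantly to a $k$-dimensional complex with isotropy groups in $\F$, then $\cat_\F(Y)\le k$; see \cite[Section 7]{CLM}.

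\section{The translates of the diagonal}

Throughout, $G=\pi\times\pi$ acts on the set $\pi$ by $(a,b)g=agb^{-1}$.

\subsection{Admissible families}

\begin{defin}
A family $\F$ of subgroups of $\pi$ is \emph{admissible} if $KL\in\F$ whenever $K,L\in\F$ and $L$ normalizes $K$. We put
$$
d_\F(\pi)=\sup\{\gd_\F Z(K)\mid K\subset\pi\text{ finitely generated},\ K\notin\F\}.
$$
\end{defin}

The family $\Am$ of amenable subgroups is admissible, since amenability is preserved by extensions and quotients. We have $d_\Am(\pi)=d(\pi)$.

Fix an admissible family $\F$ and a model $E$ for it, and put $B=E/\pi$. Let $\G$ be the family of subgroups of $G$ whose two projections lie in $\F$. Then $E\times E$ is a model for $\G$, with orbit space $B\times B$. If $\F=\Am$, then $\G$ is the family of amenable subgroups of $G$.

\subsection{The complex $\Omega$}
Let $\Omega$ be the quotient of $\pi\times E$ in which $(g,x)$ is identified with $(g',x)$ whenever $gx=g'x$. The group $G$ acts on $\Omega$ by $(a,b)[g,x]=[agb^{-1},bx]$. The map
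$$
\iota:\Omega\to E\times E,\qquad \iota[g,x]=(gx,x),
$$
is equivariant and injective. Its image is the union of the translates of the diagonal.

\begin{prop}\label{omega}
The space $\Omega$ is a $G$-complex of dimension $\dim E$ with isotropy groups in $\G$. Its orbit space is $B$, and $\iota$ induces the diagonal map $\Delta:B\to B\times B$.
\end{prop}

\begin{proof}
The copies $\{g\}\times E$ and $\{g'\}\times E$ are identified along the fixed set of $g^{-1}g'$, which is a subcomplex. Hence the images of the cells of $\pi\times E$ give a cell structure on $\Omega$. The isotropy group of $[g,x]$ is $\pi_{gx}\times\pi_x$, and an element preserving a cell fixes it pointwise. Since $[g,x]=(g,1)[1,x]$, the maps $[g,x]\mapsto x$ and $x\mapsto[1,x]$ induce mutually inverse maps of the orbit spaces. Finally, $\iota[1,x]=(x,x)$.
\end{proof}

\subsection{Labelled complexes}

\begin{defin}
A \emph{labelled complex} is a simplicial complex $J$ with a simplicial $G$-action and an equivariant map from its set of vertices to $\pi$. The values of this map on the vertices of a simplex $\sigma$ are the \emph{labels} of $\sigma$. Let $K_\sigma\subset\pi$ be the subgroup generated by the elements $g^{-1}g'$, where $g$ and $g'$ are labels of $\sigma$. We call $\sigma$ \emph{small} if $K_\sigma\in\F$, and \emph{large} otherwise.
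\end{defin}

The following properties are immediate.
\begin{itemize}
\item[(L1)] If $\tau$ is a face of $\sigma$, then $K_\tau\subset K_\sigma$. So the small simplices form a subcomplex, which contains all vertices.
\item[(L2)] $K_{(a,b)\sigma}=bK_\sigma b^{-1}$.
\item[(L3)] If $x\in E^{K_\sigma}$, then $[g,x]\in\Omega$ is the same point for all labels $g$ of $\sigma$.
\item[(L4)] Let $g$ be a label of $\sigma$. The subgroup of $G$ fixing every label of $\sigma$ is $\{(gbg^{-1},b)\mid b\in Z(K_\sigma)\}$.
\end{itemize}

We say that $J$ has \emph{type $(k,d)$} if $\dim J\le k$ and the stabilizer $S$ of every large simplex satisfies $\gd_\G S\le d$. Nothing is required of the stabilizers of small simplices.

\subsection{Compression}
We need a standard fact; see the proof of \cite[Proposition 5.1]{LW}.

\begin{prop}\label{blow}
Let $Y$ be a $G$-complex of dimension at most $p$ all of whose isotropy groups $S$ satisfy $\gd_\G S\le d$. Then $Y\times E\times E$ is $G$-homotopy equivalent to a $G$-complex of dimension at most $p+d$.
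\end{prop}

\begin{proof}
As an $S$-space, $E\times E$ is a model for the subgroups of $S$ that lie in $\G$. So $G/S\times E\times E\cong G\times_S(E\times E)$ is $G$-homotopy equivalent to a $G$-complex of dimension at most $d$. Make this replacement over each orbit of cells, by induction on the skeleta of $Y$, and approximate the attaching maps by cellular ones.
\end{proof}

\begin{thm}\label{main}
Let $J$ be a labelled complex of type $(k,d)$. There is a $G$-complex $Q$ with isotropy groups in $\G$, obtained from $\Omega$ by attaching cells of dimension at most $k+d$, such that the projection $J\times E\times E\to E\times E$ is $G$-homotopic to a composition of $G$-maps
$$
J\times E\times E\longrightarrow Q\stackrel{q}{\longrightarrow}E\times E,\qquad q|_\Omega=\iota .
$$
\end{thm}

\begin{proof}
\emph{Step 1: cutting $J$.} The simplices of the barycentric subdivision of $J$ are the chains $c=(\sigma_0\subset\dots\subset\sigma_p)$. Let $\lambda:J\to[0,1]$ be affine on each of them, equal to $0$ at the barycenters of small simplices and to $1$ at the barycenters of large ones. Put
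$$
P=\lambda^{-1}[0,\tfrac12],\qquad D=\lambda^{-1}(\tfrac12),\qquad R=\lambda^{-1}[\tfrac12,1].
$$
The nonempty polytopes $c\cap P$, $c\cap D$, $c\cap R$ make $J$ a $G$-complex, with subcomplexes $P$, $D$, $R$ and $\dim D\le k-1$. Each cell $\epsilon$ determines the chain $c$ whose interior contains the interior of $\epsilon$. The stabilizer of $\epsilon$ preserves every member of this chain.

By (L1), the top member of the chain is large for every cell of $R$, and the bottom member is small for every cell of $P$. For a cell $\epsilon$ of $P$, denote this bottom member by $\sigma(\epsilon)$ and put $K(\epsilon)=K_{\sigma(\epsilon)}\in\F$. A face $\epsilon'$ of $\epsilon$ determines a subchain, so
\begin{equation}\label{mono}
\sigma(\epsilon)\subset\sigma(\epsilon')\qquad\text{and}\qquad E^{K(\epsilon')}\subset E^{K(\epsilon)} .
\end{equation}

\emph{Step 2: a map from the small part to $\Omega$.} Let $G$ act on $E$ through $\pr_2$. We construct a $G$-map $e:P\times E\times E\to E$ such that
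\begin{equation}\label{carrier}
e(\epsilon\times E\times E)\subset E^{K(\epsilon)}\quad\text{for every closed cell $\epsilon$ of $P$.}
\end{equation}
We argue by induction on skeleta, choosing one cell in each orbit. Consider a cell $\epsilon\times\delta\times\delta'$, and let $L$ be the second projection of its stabilizer. The group $L$ fixes $\delta'$, so $L\in\F$. By (L2) it normalizes $K(\epsilon)$. Thus $K(\epsilon)L\in\F$, and the set
$$
E^{K(\epsilon)}\cap E^L=E^{K(\epsilon)L}
$$
is contractible. The boundary of the cell is already mapped into this set, by \eqref{mono} and equivariance. Extend $e$ over the cell with values in this set, and then over the orbit of the cell by equivariance. By (L2), condition \eqref{carrier} holds on the whole orbit.

Define $f:P\times E\times E\to\Omega$ on $\epsilon\times E\times E$ by
$$
f(u)=[g,e(u)],\qquad g\text{ a label of }\sigma(\epsilon).
$$
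By \eqref{carrier} and (L3), the choice of $g$ does not matter. If $\epsilon'$ is a face of $\epsilon$, then a label of $\sigma(\epsilon)$ is also a label of $\sigma(\epsilon')$, so the two definitions agree over $\epsilon'$. Hence $f$ is continuous. It is equivariant, because $agb^{-1}$ is a label of $\sigma((a,b)\epsilon)$ and $e((a,b)u)=be(u)$.

\emph{Step 3: the large part.} Attach $R\times E\times E$ to $\Omega$ by the restriction of $f$ to $D\times E\times E$, and call the result $Q_0$. The map $f$ and the identity of $R\times E\times E$ together give a $G$-map $J\times E\times E\to Q_0$.

Every isotropy group of $R$ is contained in the stabilizer of a large simplex. By Proposition~\ref{blow}, the spaces $R\times E\times E$ and $D\times E\times E$ are $G$-homotopy equivalent to $G$-complexes $R'$ and $D'$ of dimensions at most $k+d$ and $k+d-1$. Their isotropy groups lie in $\G$, since they admit $G$-maps to $E\times E$. The space $Q_0$ is a homotopy pushout. It is therefore $G$-homotopy equivalent to the double mapping cylinder $Q$ of cellular $G$-maps
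$$
\Omega\longleftarrow D'\longrightarrow R'.
$$
The cells of $Q$ outside $\Omega$ have dimension at most $k+d$, and we have a $G$-map $J\times E\times E\to Q$.

Finally, $E\times E$ is a model for $\G$. So $\iota$ extends to a $G$-map $q:Q\to E\times E$, and any two $G$-maps $J\times E\times E\to E\times E$ are $G$-homotopic.
\end{proof}

\section{When $\TC(M)$ is maximal}

Let $X$ be a connected countable complex and $\tilde X\to X$ a principal $\pi$-covering. Unless stated otherwise it is the universal covering. A $\pi$-map $\tilde X\to E$ induces a map $c:X\to B$. For $W\subset X\times X$ we denote by $\tilde W$ the preimage of $W$ in $\tilde X\times\tilde X$. The next two propositions hold for any principal $\pi$-covering.

\begin{prop}[cf.\ \cite{FGLO}]\label{join}
If $W$ is a union of $k+1$ open sets with motion planners, then $\tilde W$ has a $G$-map to a labelled complex of type $(k,d_\F(\pi))$.
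\end{prop}

\begin{proof}
Let $W=U_0\cup\dots\cup U_k$. For $(\tilde x,\tilde y)\in\tilde U_j$, lift the path chosen by the $j$-th planner so that it starts at $\tilde x$. It ends at $g_j\tilde y$ for a unique $g_j\in\pi$. The function $g_j:\tilde U_j\to\pi$ is locally constant and $G$-equivariant. A partition of unity $\{t_j\}$ on $W$ subordinate to the cover gives a $G$-map $\sum t_jg_j$ from $\tilde W$ to the join of $k+1$ copies of $\pi$.

The join is a $k$-dimensional labelled complex in which the stabilizer of a simplex $\sigma$ fixes each of its vertices. By (L4), $\pr_2$ maps this stabilizer isomorphically onto $Z(K_\sigma)$, and the subgroups lying in $\G$ correspond to those lying in $\F$.
\end{proof}

\begin{prop}\label{hom}
Suppose that $\tilde W$ has a $G$-map to a labelled complex of type $(k,d)$. Let $m>k+d$, and let $\Lambda$ be $\Z$ or a field.
\begin{itemize}
\item[(a)] The image of $(c\times c)_*:H_m(W;\Lambda)\to H_m(B\times B;\Lambda)$ lies in $\Delta_*H_m(B;\Lambda)$.
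\item[(b)] If $\xi\in H^m(B\times B;\Lambda)$ and $\Delta^*\xi=0$, then $(c\times c)^*\xi$ vanishes on $W$.
\item[(c)] If $W=X\times X$ and $z\in H_a(X;\Lambda)$ with $2a>k+d$, then $c_*z\times c_*z=0$.
\end{itemize}
\end{prop}

\begin{proof}
The given map and the map $\tilde W\to E\times E$ combine to a $G$-map $\tilde W\to J\times E\times E$. By Theorem~\ref{main}, the restriction of $c\times c$ to $W$ factors through $Q/G$ up to homotopy. By Proposition~\ref{omega}, the complex $Q/G$ is obtained from $B$ by attaching cells of dimension less than $m$, and it is mapped to $B\times B$ by an extension of $\Delta$. The map $H_m(B)\to H_m(Q/G)$ is surjective and the map $H^m(Q/G)\to H^m(B)$ is injective. This gives (a) and (b).

In (c), we have $c_*z\times c_*z=\Delta_*u$ for some $u$, by (a). Project to the second factor. The right side goes to $u$, and the left side goes to zero since $a>0$. So $u=0$.
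\end{proof}

The next fact is known, cf.\ \cite{Gr,LS}.

\begin{prop}\label{bounded}
Let $\F=\Am$. If $z\in H_a(X;\R)$ has positive $\ell^1$-seminorm, then $c_*z\ne0$.
\end{prop}

\begin{proof}
By duality and the mapping theorem~\cite{Gr}, there is a class $\alpha\in H^a_b(\pi,\R)$ whose pullback to $X$ does not vanish on $z$. Let $T$ be the disjoint union of the sets $\pi/A$ over all amenable subgroups $A$. Its stabilizers are amenable, so the complex of bounded $\pi$-invariant functions on the sets $T^{p+1}$ computes $H^*_b(\pi,\R)$; see \cite[Chapter 4]{Fr}. The simplicial set with $p$-simplices $T^{p+1}$ is a model for $\Am$. An invariant cocycle representing $\alpha$ therefore defines a class in $H^a(B;\R)$, and this class does not vanish on $c_*z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Take $\F=\Am$ and $k=\TC(X)$. We may assume that $k$ and $d(\pi)$ are finite.

(a) Choose $E$ of dimension $\gd_\Am\pi$. By Proposition~\ref{join} and Theorem~\ref{main} there is a $G$-map $\tilde X\times\tilde X\to Q$. The complex $Q$ has amenable isotropy groups, and $\dim Q\le\max\{k+d(\pi),\dim E\}$.

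(b) By Proposition~\ref{bounded} and the K\"unneth theorem, $c_*z\times c_*z\ne0$. By Propositions~\ref{join} and~\ref{hom}(c), $2a\le k+d(\pi)$.
\end{proof}

For manifolds, the term $\gd_\Am\pi$ can be removed in the top dimension.

\begin{thm}\label{top}
Let $M$ be a closed connected orientable smooth manifold of dimension $n\ge2$. If $\tilde M\times\tilde M$ has a $G$-map to a labelled complex of type $(k,d)$ with $k+d<2n$, then $\cat_\G(M\times M)<2n$.
\end{thm}

\begin{proof}
Put $N=2n$ and $Y=E\times E$. Triangulate $M\times M$ and take a cellular $G$-map $h:\tilde M\times\tilde M\to Y$. It suffices to find a $G$-map $\tilde M\times\tilde M\to Y^{(N-1)}$, and $h$ is such a map on the $(N-1)$-skeleton.

As $Y$ is contractible and $N\ge4$, the complex $Y^{(N-1)}$ is $(N-2)$-connected and
$$
A:=\pi_{N-1}(Y^{(N-1)})\cong C_N(Y)/\partial C_{N+1}(Y)
$$
as $G$-modules. The only obstruction is the class $o\in H^N(M\times M;A)$ of the cocycle
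$$
C_N(\tilde M\times\tilde M)\stackrel{h_*}{\longrightarrow}C_N(Y)\longrightarrow A .
$$
By Poincar\'e duality, $o=0$ if and only if its value on the fundamental cycle vanishes in
$$
H_0(M\times M;A)=A_G=C_N(Y/G)/\partial C_{N+1}(Y/G).
$$
This value is represented by a cycle in the class $c_*[M]\times c_*[M]\in H_N(B\times B;\Z)$. By Proposition~\ref{hom}(c), that cycle is a boundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
We have $d(\pi)=0$. If $\TC(M)<2n$, then Proposition~\ref{join} and Theorem~\ref{top} give $\cat_\Am(M\times M)<2n$. It remains to see that each of (a) and (b) excludes this inequality.

In case (a), $\|M\times M\|\ge\|M\|^2>0$, and Gromov's vanishing theorem applies~\cite{Gr}. In case (b), the K\"unneth formula shows that the aspherical manifold $M\times M$ has a nonzero $L^2$-Betti number. Sauer~\cite{Sa} proved that all $L^2$-Betti numbers of a closed aspherical triangulated $N$-manifold vanish if it has an amenable open cover of multiplicity at most $N$. Finally, $\chi(M)$ is the alternating sum of the $L^2$-Betti numbers.
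\end{proof}

\begin{cor}
Let $\pi_1(X)$ be hyperbolic, possibly with torsion. If $a\ge2$ and the map $H_a(X;\Q)\to H_a(\pi_1(X),\Q)$ is nonzero, then $\TC(X)\ge2a$. In particular, a rationally essential closed $n$-manifold with hyperbolic fundamental group, $n\ge2$, has topological complexity $2n$.
\end{cor}

\begin{proof}
By Mineyev's theorem~\cite{Mi}, every real cohomology class of degree at least two of a hyperbolic group is bounded. So $H_a(X;\R)$ contains a class of positive seminorm, and Theorem~\ref{B}(b) applies.
\end{proof}

The equality $d(\pi)=0$ is not preserved by direct products, but the lower bound is.

\begin{cor}\label{prod}
Let $\pi_1(X)=\Gamma_1\times\dots\times\Gamma_s$ with $d(\Gamma_i)=0$ for all $i$. If $z\in H_a(X;\R)$ has positive $\ell^1$-seminorm, then $\TC(X)\ge2a$.
\end{cor}

\begin{proof}
Let $E_i$ be a model for the amenable subgroups of $\Gamma_i$, and put $B_i=E_i/\Gamma_i$. Let $c_i:X\to B_i$ be the map given by the $\Gamma_i$-covering of $X$. The product of the $E_i$ is a model for the amenable subgroups of $\pi_1(X)$. By Proposition~\ref{bounded} and the K\"unneth theorem, there are classes $\alpha_i\in H^{a_i}(B_i;\R)$ with $\sum a_i=a$ such that $\alpha=\prod c_i^*\alpha_i$ does not vanish on $z$. Discard the indices with $a_i=0$, and put
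$$
\xi_i=\alpha_i\times\alpha_i-1\times\alpha_i^2 .
$$
Then $\Delta^*\xi_i=0$. For reasons of degree, the value of $\xi=\prod(c_i\times c_i)^*\xi_i$ on $z\times z$ is $\pm\alpha(z)^2\ne0$.

If $\TC(X)<2a$, then $X\times X=\bigcup W_i$, where $W_i$ is a union of at most $2a_i$ open sets with motion planners. By Propositions~\ref{join} and~\ref{hom}(b), the $i$-th factor of $\xi$ vanishes on $W_i$. Hence $\xi=0$, a contradiction.
\end{proof}

\begin{cor}\label{geod}
Let $M$ be as in Theorem~\ref{A} and satisfy (a) or (b). For every Riemannian metric on $M$, some two points are joined by $2n+1$ pairwise non-homotopic shortest geodesics.
\end{cor}

\begin{proof}
Suppose not. The group $\pi=\pi_1(M)$ is infinite. For $x,y\in\tilde M$, list the distances $\rho_g=\operatorname{dist}(x,gy)$, $g\in\pi$, in increasing order with multiplicities, and let $\rho$ be the $(2n+1)$-st term. It is a continuous $G$-invariant function of $(x,y)$, and by assumption it exceeds the first term. So at least one and at most $2n$ of the numbers $\max\{\rho-\rho_g,0\}$ are positive. After normalization, they define a $G$-map from $\tilde M\times\tilde M$ to the $(2n-1)$-skeleton $J$ of the full simplex on the set $\pi$.

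By (L4), the stabilizer of a large simplex $\sigma$ of $J$ has a subgroup of finite index isomorphic to the amenable group $Z(K_\sigma)$. Hence $J$ has type $(2n-1,0)$, and Theorem~\ref{top} gives $\cat_\Am(M\times M)<2n$. This was excluded in the proof of Theorem~\ref{A}.
\end{proof}

\section{Lower bounds via $L^2$-Betti numbers and relative homology}

\begin{thm}\label{L2}
Let $\pi$ be a group of finite cohomological dimension, and let $j\ge1$ be the largest degree with $b^{(2)}_j(\pi)\ne0$. Then $\TC(\pi)\ge2j-d(\pi)$.
\end{thm}

\begin{proof}
For a pair of $G$-complexes, let $b_m(Y,Y')$ be the von Neumann dimension of $H^G_m(EG\times(Y,Y');\mathcal N(G))$. We use the additivity of this dimension, its invariance under induction, and the K\"unneth formula \cite[Chapter 6]{Lu1}. Infinite amenable groups have no nonzero $L^2$-Betti numbers, and finite groups have none in positive degrees. Hence, if the cells of $Y\setminus Y'$ have amenable isotropy groups, then $b_m(Y,Y')=0$ unless one of them is an $m$-cell with finite isotropy group.

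Take $\F=\Am$. The $G$-complex $\pi\times E$ is induced from the contractible complex $E$ along the diagonal $\pi\subset G$. Thus $b_m(\pi\times E)=b^{(2)}_m(\pi)$. The quotient map $\pi\times E\to\Omega$ is bijective on the cells lying over the free cells of $E$. The remaining cells form subcomplexes on both sides, and their isotropy groups are infinite and amenable, because $\pi$ is torsion free. Therefore $b_m(\Omega)=b^{(2)}_m(\pi)$ for all $m$.

Suppose that $\TC(\pi)+d(\pi)<2j$. Proposition~\ref{join} and Theorem~\ref{main} give a $G$-map $EG\to Q$ with $b_{2j}(Q,\Omega)=0$. This map shows that $EG$ is a $G$-homotopy retract of $EG\times Q$. Hence
$$
0<b_j^{(2)}(\pi)^2\le b^{(2)}_{2j}(G)\le b_{2j}(Q)\le b_{2j}(\Omega)=b^{(2)}_{2j}(\pi)=0,
$$
a contradiction.
\end{proof}

Other admissible families give bounds with coefficients in any field. A collection $\mathcal P=\{P_i\}$ of subgroups is \emph{malnormal} if $gP_ig^{-1}\cap P_j$ is trivial unless $i=j$ and $g\in P_i$.

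\begin{thm}\label{maln}
Suppose that $\pi=\pi_1(X)$ has a nonempty malnormal collection $\mathcal P$ such that the centralizer of every nontrivial element is conjugate into a member of $\mathcal P$. Let $a\ge2$ and let $\Lambda$ be a field. If the map $H_a(X;\Lambda)\to H_a(\pi,\mathcal P;\Lambda)$ is nonzero, then $\TC(X)\ge2a$.
\end{thm}

\begin{proof}
Let $\F$ consist of the subgroups of the conjugates of the $P_i$. If a nontrivial subgroup lies in such a conjugate, then so does its normalizer. Hence $\F$ is admissible. If $K\notin\F$, then $Z(K)$ is trivial, so $d_\F(\pi)=0$.

A model $E$ is obtained from $E\pi$ by attaching, for each coset of each $P_i$, a cone along the corresponding map $EP_i\to E\pi$. Indeed, $E$ is contractible, and a nontrivial member of $\F$ fixes exactly one point. Thus $H_a(B;\Lambda)=H_a(\pi,\mathcal P;\Lambda)$. Now apply Propositions~\ref{join} and~\ref{hom}(c).
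\end{proof}

The theorem applies to a torsion free group that is hyperbolic relative to arbitrary subgroups. One adds to the peripheral subgroups a set of representatives of the conjugacy classes of maximal non-parabolic cyclic subgroups~\cite{Os}. For $a\ge2$ this does not change the kernel of $H_a(\pi,\Lambda)\to H_a(\pi,\mathcal P;\Lambda)$.

\begin{rem}
Theorem~\ref{main} also yields Dranishnikov's equality. Let $\pi$ be torsion free and hyperbolic with $\cd\pi=n\ge2$, and let $\mathcal P$ represent its maximal cyclic subgroups. The model $E$ above can be chosen with $\dim E\le\max\{n,3\}<2n$.

The finitely generated module $H^n(\pi,\Z\pi)$ is nonzero, so it has a simple quotient. Therefore $H^n(\pi,\Lambda\pi)\ne0$ for some prime field $\Lambda$. The dual module $A=(\Lambda\pi)^*$ then has a nonzero class $z\in H_n(\pi,A)$. Since $H_n(P_i,A)=0$, this class survives in the homology of $C_*(E)\otimes_\pi A$. Thus $z\times z$ survives in the homology of $C_*(E\times E)\otimes_G(A\otimes A)$. A complex $Q$ through which $EG\to E\times E$ factors must then have dimension at least $2n$, and so $\TC(\pi)\ge2n$.
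\end{rem}

\end{document}
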